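\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Higher homotopy normalities and transition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P45 (primary), 55R70 (secondary)}
\begin{abstract}
Tsutaya characterized $N_k(\ell)$-maps, which are higher homotopy analogues of crossed modules, by a factorization through a fiberwise $A_\ell$-space over a projective space.
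We give an elementary proof of this theorem for all $1\le k,\ell\le\infty$.
On the cubical subdivision of the projective space, the higher homotopies of an $N_k(\ell)$-map become strict transition functions and strictly compatible local maps.
The theorem then follows by filling cubes, without any classification theorem for fibrations or for fiberwise $A_\ell$-spaces.
\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $f\colon H\to G$ of topological groups, together with an action $\rho$ of $G$ on $H$, is a \textit{crossed module} if
\[
\rho(f(h))=\conj(h)
\quad\text{and}\quad
f\circ\rho(g)=\conj(g)\circ f,
\]
where $\conj(g)(x)=gxg^{-1}$.
The basic example is the inclusion of a normal subgroup.
Homotopy versions of normality were proposed by McCarty \cite{McC64}, James \cite{Jam67}, and Farjoun and Segev \cite{FS10}.
Tsutaya \cite{Tsu23} introduced \textit{$N_k(\ell)$-maps}, for which $\rho$ is an $A_k$-action by $A_\ell$-maps and the two equations hold up to coherent homotopy.
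His main theorem \cite[Theorem 6.2]{Tsu23} says, roughly, that $f$ is an $N_k(\ell)$-map exactly when the map of adjoint bundles factors as
\[
E_kH\times_{\conj}H\to E\to E_kG\times_{\conj}G
\]
for a fiberwise $A_\ell$-space $E$ over $B_kG$ whose fibers are equivalent to $H$.

The proof in \cite{Tsu23}, which is the only one we know of, translates both conditions into statements about classifying maps.
It rests on three substantial results:
\begin{itemize}
\item the classification of fiberwise $A_\ell$-spaces \cite{Tsu12,Tsu15}, with an identification of their classifying space;
\item the weak equivalence between $A_k$-maps $G\to G'$ and pointed maps $B_kG\to BG'$ \cite{Tsu16};
\item the classification of fibrations with and without a section, which is applied to a fiberwise mapping space after computing its classifying map.
\end{itemize}

Our aim is to prove the theorem (Theorem \ref{thm_main}) without any of them.
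Each simplex of $B_kG$ is a union of cubes, one for each vertex $p$, and the universal bundle has transition functions $g_{pq}$ on their intersections.
An $A_k$-map $\rho$ is the same thing as a strict cocycle $\rho_{pq}$ on these intersections.
The remaining data of an $N_k(\ell)$-map, read backwards, are $A_\ell$-maps $a_p\colon H\to G$ with
\[
a_p\circ\rho_{pq}=\conj(g_{pq})\circ a_q.
\]
This is the usual local description of a bundle map.
One induction (Lemma \ref{lem_cocycle}) passes both from $\rho$ to $E$ and from $E$ to $\rho$.
A second one (Proposition \ref{prp_local}) finds the $a_p$.

Several ideas come from earlier work.
Filling open boxes to extract higher homotopies from a fibration is Stasheff's method of parallel transport \cite{Sta66,Sta11}, and Wirth and Stasheff \cite{WS06} describe fibrations by homotopy coherent transition functions.
The cubical subdivision and the map (\ref{eq_c}) are from \cite{Tsu16}.
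Lemmas \ref{lem_fibration} and \ref{lem_composition} correspond to statements that are also used in \cite[Section 5 and Proposition 4.5]{Tsu23}; we prove them here, the latter by the method of \cite[Proposition 4.9]{Tsu16}.
Lemma \ref{lem_transfer} combines the homotopy invariance of Boardman and Vogt \cite{BV73}, which we reprove in the case needed, with the minimal complexes of \cite{BGM59}.
Spaces of $A_n$-forms on a given fiber also occur in \cite[Section 5]{Tsu12}.

Section \ref{section_an} fixes the definitions, and Section \ref{section_extension} proves the elementary extension properties of $A_n$-forms.
Section \ref{section_cocycle} contains the two inductions.
The theorem is stated and proved in Section \ref{section_normal}.

All spaces are compactly generated, and $I=[0,1]$.
Throughout, $f\colon H\to G$ is a homomorphism between topological groups that are CW complexes.
After translating the cell structures, we may assume that the unit $e$ is a vertex.
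The subscript $\eq$ denotes the subspace of those elements whose underlying map is a weak equivalence.

\section{$A_n$-spaces and $A_n$-maps}
\label{section_an}

We use the models of \cite{Tsu16,Tsu23}, with $1\le n\le\infty$.
The associahedron $\K_i$ is the space of planar rooted trees with $i$ leaves whose internal edges have lengths in $[0,\infty]$, where edges of length $0$ are collapsed.
The tree $\partial_j^l(\tau,\tau')$ is obtained by grafting $\tau'$ on the $j$-th leaf of $\tau$ along an edge of length $l$.
The tree $s_j\tau$ is obtained by deleting the $j$-th leaf; if two internal edges merge, the larger length is kept.
The space $\K_i$ is homeomorphic to a convex polytope of dimension $i-2$, whose facets are the images of the maps $\partial_j^\infty$ (see \cite{Sta63,BV73}).
The \textit{spine} of a tree consists of the internal edges between the root and the last leaf.

\begin{dfn}
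An \textit{$A_n$-space} is a pointed space $X$ with an \textit{$A_n$-form} $m=\{m_i\colon\K_i\times X^i\to X\}_{i=2}^n$.
This means that $\ast$ is a unit for $m_2$ and
\begin{align*}
m(\partial_j^\infty(\tau,\tau');x_1,\ldots)&=m(\tau;x_1,\ldots,x_{j-1},m(\tau';x_j,\ldots),\ldots),\\
m(\tau;\ldots,x_{j-1},\ast,x_{j+1},\ldots)&=m(s_j\tau;\ldots,x_{j-1},x_{j+1},\ldots).
\end{align*}
An \textit{$A_n$-map of size $L$} from $X$ to a topological monoid $N$ is a family $\xi=\{\xi_i\colon\K_{i+1}\times X^i\to N\}_{i=1}^n$ such that $\xi_1\colon X\to N$ is pointed and
\begin{align*}
\xi(\partial_j^\infty(\tau,\tau');x_1,\ldots)&=\xi(\tau;x_1,\ldots,m(\tau';x_j,\ldots),\ldots)&&\text{if $j$ is not the last leaf},\\
\xi(\partial_j^l(\tau,\tau');\mathbf{x},\mathbf{x}')&=\xi(\tau;\mathbf{x})\,\xi(\tau';\mathbf{x}')&&\text{if $j$ is the last leaf, $l\ge L$},\\
\xi(\tau;\ldots,x_{j-1},\ast,x_{j+1},\ldots)&=\xi(s_j\tau;\ldots,x_{j-1},x_{j+1},\ldots).
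\end{align*}
\end{dfn}

\begin{dfn}
\label{dfn_monoid}
An \textit{$A_n$-map of size $L$} between topological monoids is a family of continuous functions $\alpha_i=\alpha(x_1,t_1,x_2,\ldots,t_{i-1},x_i)$, $1\le i\le n$, of letters $x_j$ in the source and numbers $t_j\in[0,\infty]$, such that:
\begin{enumerate}
\item the value is unchanged if $x_j,0,x_{j+1}$ is replaced by $x_jx_{j+1}$, or $t_{j-1},e,t_j$ by $\max\{t_{j-1},t_j\}$;
\item $\alpha(e)=e$, and a letter $e$ at either end may be deleted together with the adjacent number;
\item $\alpha(x_1,\ldots,x_i)=\alpha(x_1,\ldots,x_j)\,\alpha(x_{j+1},\ldots,x_i)$ if $t_j\ge L$.
\end{enumerate}
Homomorphisms are regarded as $A_n$-maps of size $0$.
\end{dfn}

Let $\xi$ and $\alpha$ have finite sizes $L$ and $L'$.
Cut a tree $\tau$ at all the spine edges of length at least $L$.
If these lengths are $l_1,\ldots,l_{r-1}$ and the pieces are $\tau_1,\ldots,\tau_r$, counted from the root, put
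\begin{equation}
\label{eq_composition}
(\alpha\circ\xi)(\tau;\mathbf{x}_1,\ldots,\mathbf{x}_r)
=\alpha\bigl(\xi(\tau_1;\mathbf{x}_1),\,l_1-L,\,\ldots,\,l_{r-1}-L,\,\xi(\tau_r;\mathbf{x}_r)\bigr).
\end{equation}
Leaving an edge of length exactly $L$ uncut gives the same value, so the formula is continuous.
It defines an $A_n$-map of size $L+L'$.
The same formula, with the $t_j$ in place of the spine lengths, composes $A_n$-maps between monoids.
Composition is associative: both bracketings of $\beta\circ\alpha\circ\xi$ cut at the lengths $\ge L+L'$, cut the pieces at the lengths $\ge L$, and apply $\xi,\alpha,\beta$ in turn.

We write $\A_n(N,N')$ for the space of $A_n$-maps of finite size between monoids, and $\A'_n(X,N)$ for the space of $A_n$-maps of finite positive size from an $A_n$-space.
A size can be increased without changing the maps, and a positive size can be changed at will by rescaling the $t_j$ or the spine lengths.
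So in both spaces the inclusion of the maps of a fixed positive size is a homotopy equivalence.

Let $\lambda(t)=t/(1-t)$ for $t<1$ and $\lambda(t)=\infty$ for $t\ge1$.
Substituting $\lambda$ in the $t_j$, or in the spine lengths, turns an $A_n$-map of any size $L\le\infty$ into one of size $1$.
This commutes with composition with homomorphisms.
Hence sizes do not matter in existence statements that involve only such compositions.

Fiberwise $A_n$-spaces and $A_n$-maps over $B$ are defined by the same formulas, with fiber products $E^i$ and with a section as basepoint.
We call $E\to B$ \textit{good} if it is a Hurewicz fibration, its section is a closed cofibration, and its fibers have the homotopy type of CW complexes.
This is the setting of \cite[Section 5]{Tsu23}.
We use two standard facts on closed cofibrations.
\begin{itemize}
\item If $E_0\subset E$ is a closed cofibration between Hurewicz fibrations over $B$, and $Z_0\subset Z$ is a closed cofibration between spaces over $B$, then $Z_0\times_BE_0\subset Z\times_BE$ is a closed cofibration \cite{Kie87}.
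In particular, pullbacks of good spaces are good.
\item If the inclusions of two subspaces and of their intersection are closed cofibrations, then so is the inclusion of their union \cite{Lil73}.
\end{itemize}
For a good $E$ and a locally trivial bundle of groups $E'$, let $\mathscr{A}'_n(E,E')\to B$ be the fiberwise mapping space with fibers $\A'_n(E_b,E'_b)$.
A lift of a map $Z\to B$ is a fiberwise $A_n$-map between the pullbacks to $Z$, whose size is a continuous function on $Z$.

\section{Extension of $A_n$-forms}
\label{section_extension}

Our inductions use the following form of the lifting property.

\begin{lem}
\label{lem_fill}
Let $\Lambda,\Phi$ be subcomplexes of a finite complex $K$, with $K$ and $\Lambda$ contractible, and let $(Z,Z')$ be a relative cell complex.
Put $\bar\Lambda=\Lambda\times Z\cup K\times Z'$ and $\bar\Phi=\Phi\times Z$.
Let $V\to K\times Z$ be a Serre fibration, and let $w_x\colon U\to V_x$ $(x\in\bar\Phi)$ be a continuous family of weak equivalences.
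Suppose that a section $v$ over $\bar\Lambda$ and a map $u\colon\bar\Lambda\cap\bar\Phi\to U$ satisfy $v(x)=w_x(u(x))$.
Then $v$ extends over $K\times Z$ and $u$ extends over $\bar\Phi$ so that this equation holds on $\bar\Phi$.
\end{lem}

\begin{proof}
The pair $(K\times Z,\bar\Lambda)$ is a relative cell complex whose inclusion is a homotopy equivalence, so $v$ extends.
The map $w\colon\bar\Phi\times U\to V|_{\bar\Phi}$ is a fiberwise weak equivalence of Serre fibrations.
So, cell by cell, we can extend $u$ together with a vertical homotopy from $v|_{\bar\Phi}$ to $w(u)$ relative to $\bar\Lambda\cap\bar\Phi$.
Extend this to a vertical homotopy of $v$ relative to $\bar\Lambda$, and take its end.
\end{proof}

Fix a size $L>0$.
Let $R\subset\K_{i+1}$ be the union of the boundary and the set of trees with a spine edge of length $\ge L$.
Let $W_iX\subset X^i$ be the fat wedge, where some coordinate is $\ast$.
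Given $\xi_1,\ldots,\xi_{i-1}$, the conditions on $\xi_i$ say exactly that it has prescribed values on
\begin{equation}
\label{eq_prescribed}
R\times X^i\cup\K_{i+1}\times W_iX.
\end{equation}
The prescriptions agree on overlaps by the conditions in lower arity.
Stretching the spine lengths until $[L,\infty]$ is carried to $\infty$ preserves $R$ and each facet.
Hence $\partial\K_{i+1}\subset R$ is a homotopy equivalence.

\begin{lem}
\label{lem_fibration}
If $E$ is good and $E'$ is a bundle of groups, then $\mathscr{A}'_n(E,E')\to B$ and $\mathscr{A}'_n(E,E')_{\eq}\to B$ are Serre fibrations.
\end{lem}

\begin{proof}
We may assume that $B=D\times I$ for a disk $D$ and that $E'=B\times N$.
We must extend an $A_n$-map given on $E_0=E|_{D\times0}$, and we may rescale it to size $1$.
By induction on $i$, it suffices to show that $\K_{i+1}\times E^i$ retracts onto
\[
S=R\times E^i\cup\K_{i+1}\times(W_iE\cup E_0^i).
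\]
The inclusion of $S$ is a closed cofibration by the two facts above.
Lift the linear deformation of $D\times I$ onto $D\times0$ to a deformation of $E$ preserving the section.
This deforms both $\K_{i+1}\times E^i$ and $S$, each within itself, into $\K_{i+1}\times E_0^i$, and it preserves that subspace.
So the inclusion of $S$ is also a homotopy equivalence, and a retraction exists.
Finally, a map of fibrations over $D\times I$ that is a weak equivalence on one fiber is so on all fibers.
\end{proof}

\begin{lem}
\label{lem_composition}
Let $X$ be a well-pointed $A_n$-space of the homotopy type of a CW complex, and let $\xi\in\A'_n(X,H)_{\eq}$.
Then $\alpha\mapsto\alpha\circ\xi$ is a weak equivalence $\A_n(H,N)\to\A'_n(X,N)$ for every topological monoid $N$.
\end{lem}

\begin{proof}
Let $L$ be the size of $\xi$.
We restrict to size $1$ in the source and to size $L+1$ in the target.
Both spaces are limits of towers of fibrations, given by forgetting the top component.
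So it suffices to compare the fibers over a given $(\alpha_1,\ldots,\alpha_{i-1})$ and over its image.

The source fiber consists of the maps $\alpha_i\colon I^{i-1}\times H^i\to N$ with prescribed values on $\partial I^{i-1}\times H^i\cup I^{i-1}\times W_iH$.
Let $O\subset\K_{i+1}$ be the open cube of trees with $i-1$ spine edges, all of length in $(L,L+1)$.
By (\ref{eq_composition}), the map $(\alpha\circ\xi)_i$ is $\alpha_i\circ(\id\times\xi_1^i)$ on $O\times X^i$, up to translation of the cube, and elsewhere it is determined by $\alpha_1,\ldots,\alpha_{i-1}$.
The map $\xi_1^i\colon(X^i,W_iX)\to(H^i,W_iH)$ is a homotopy equivalence of pairs.
Hence composition is an equivalence from the source fiber to the space of maps $\K_{i+1}\times X^i\to N$ with prescribed values on
\[
(\K_{i+1}\setminus O)\times X^i\cup\K_{i+1}\times W_iX.
\]
In the target fiber the values are prescribed only on (\ref{eq_prescribed}), with $R$ taken for the size $L+1$.
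The closure of $O$ is a cube of full dimension in the interior of the ball $\K_{i+1}$, so the inclusions $\partial\K_{i+1}\subset R\subset\K_{i+1}\setminus O$ are homotopy equivalences.
Thus the displayed subspace deformation retracts onto (\ref{eq_prescribed}), and the two spaces of extensions are equivalent.
\end{proof}

For a pointed space $X$, let $T(X)$ be the space of pairs $(m,\xi)$, where $m$ is an $A_n$-form on $X$ and $\xi\in\A'_n((X,m),H)_{\eq}$.
Pointed homeomorphisms of $X$ act on $T(X)$ from the left by transport of structure.
This commutes with the action of $\A_n(H,H)_{\eq}$ on $\xi$ by composition.

\begin{lem}
\label{lem_transfer}
There is a simplicial group acting on a pointed simplicial set, with realizations $\Gamma$ and $X$, such that $T(X)$ is nonempty and every orbit map $\Gamma\to T(X)$ is a weak equivalence.
\end{lem}

\begin{proof}
Every Kan complex has a minimal deformation retract, and a fiberwise homotopy equivalence between minimal fibrations is an isomorphism \cite[Section I.10]{GJ99}.
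Take a pointed minimal model of the singular complex of $H$.
Its simplicial monoid of pointed self-equivalences is then a group.
Realizing, we obtain $X\simeq H$ and a group $\Gamma$ for which $\Gamma\to\Map_\ast(X,X)_{\eq}$ is a weak equivalence.
It remains to show that $T(X)\to\Map_\ast(X,H)_{\eq}$, $(m,\xi)\mapsto\xi_1$, is a weak equivalence.

We restrict to size $1$ and show that this map has the lifting property for $\partial D\subset D$, where $D$ is a disk.
Suppose that the components of arity less than $i$ have been constructed over $D$, where $i\ge2$.
The only condition relating $\xi_i$ to $m_i$ is $\xi_i=\xi_1\circ m_i$ on the facet $\Phi=\partial_1^\infty(\K_2\times\K_i)\cong\K_i$ of $K=\K_{i+1}$.
Let $\Lambda$ be $R$ with the interior of this facet removed.
By stretching the spine, $\Lambda$ is equivalent to the union of the other facets, so it is contractible.
Put $(Z,Z')=(D,\partial D)\times(X^i,W_iX)$.
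Then $\xi_i$ is prescribed on $\bar\Lambda$ and $m_i$ is prescribed on $\bar\Lambda\cap\bar\Phi$.
Lemma \ref{lem_fill} with $w=\xi_1\colon X\to H$ extends both.
\end{proof}

\section{Cocycles on projective spaces}
\label{section_cocycle}

Fix $1\le k,\ell\le\infty$, and put $Q=\A_\ell(H,H)_{\eq}$ and $M=\A_\ell(H,G)$.
We regard the simplex as a union of cubes:
\[
\Delta^i=\square_0\cup\cdots\cup\square_i,
\qquad
\square_p=\{(t_0,\ldots,t_i)\in[0,\infty]^{i+1}\mid t_p=\infty\}.
\]
A point of $\Delta^i\times G^i$ is written as a \textit{string} $z=(t_0,g_1,t_1,\ldots,g_i,t_i)$ of length $i$.
An index $p$ with $t_p=\infty$ is a \textit{mark} of $z$.
The projective space $B_kG$ consists of the classes $[z]$ of strings of length at most $k$ modulo the following \textit{reductions}.
\begin{itemize}
\item Replace $g_j,0,g_{j+1}$ by $g_jg_{j+1}$, or delete a $0$ at either end together with the adjacent letter.
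\item Replace $t_{j-1},e,t_j$ by $\max\{t_{j-1},t_j\}$.
\end{itemize}
Reductions carry marks to marks.
By the simplicial identities, a string with chosen marks has a unique irreducible form.

Put $g_{pq}=g_{p+1}\cdots g_q$.
For a $G$-space $X$, the fiber bundle $E_kG\times_GX\to B_kG$ (see \cite[Theorem 8.2]{May75}) consists of the classes $[z;x]$, where deleting the last letter $g_i$ replaces $x$ by $g_ix$.
Each mark gives a chart of the fiber over $[z]$, which is invariant under reductions:
\begin{equation}
\label{eq_chart}
\kappa_p[z;x]=g_{pi}x,
\qquad
\kappa_p=g_{pq}\kappa_q\quad(p\le q).
\end{equation}
We abbreviate $E_kG\times_{\conj}G$ to $\Ad G$, and likewise for $H$.

To treat $G$, $H$ and the homotopies together, we work over the mapping cylinder $C$ of $B_kf$.
Its coordinate is $s\in I$, with $C_0=B_kH$ at $s=0$ and $B_kG$ at $s=1$.
Thus $C$ is the quotient of $\coprod_{i\le k}\Delta^i\times Y_i$ by the reductions, where $Y_i$ is the mapping cylinder of $H^i\to G^i$.
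A string now has a coordinate $s$, and its letters lie in $H$ if $s<1$.
In that case we write $h_{pq}\in H$ for the product of the letters and put $g_{pq}=f(h_{pq})$.
The pullback of $\Ad G$ to $C$ is again denoted by $\Ad G$.

Let $Y_i'\subset Y_i$ be the subspace where some letter is $e$.
When data over $C_0$ are prescribed, we also include the subspace $s=0$ in $Y_i'$.
In both cases $(Y_i,Y_i')$ is a relative cell complex.

\begin{dfn}
A \textit{local family} is a function $\sigma_p(z)$ of a string and a mark that is continuous on each $\square_p\times Y_i$ and invariant under reductions.
A \textit{cocycle} in a topological monoid $P$ is a function $\mu_{pq}(z)\in P$ of a string and two marks $p\le q$ that is continuous and invariant in the same sense, depends only on $s$ and the entries between $t_p$ and $t_q$, and satisfies
\[
\mu_{pp}=e,\qquad\mu_{pq}\mu_{qr}=\mu_{pr}.
\]
\end{dfn}

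A local family that does not depend on the mark is a continuous function on $C$.
Comparing with Definition \ref{dfn_monoid} for $L=\infty$, the formula
\begin{equation}
\label{eq_cocycle}
\mu_{pq}(z)=\mu(g_{p+1},t_{p+1},\ldots,t_{q-1},g_q)
\end{equation}
identifies a cocycle with an $A_k$-map $\mu\colon G\to P$ together with a homotopy of $A_k$-maps $H\to P$ ending at $\mu\circ f$.

\begin{lem}
\label{lem_cocycle}
Let $V\to C$ be a nonempty Serre fibration with commuting fiberwise left actions of topological monoids $P$ and $P'$.
Suppose that every orbit map $P\to V_b$ is a weak equivalence.
Then for every cocycle $\nu$ in $P'$ there are a cocycle $\mu$ in $P$ and a local family $\sigma_p(z)\in V_{[z]}$ such that
\begin{equation}
\label{eq_frame}
\sigma_p=\mu_{pq}\nu_{pq}\sigma_q\qquad(p\le q).
\end{equation}
Moreover, every solution $(\mu,\sigma)$ over $C_0$ extends over $C$.
\end{lem}

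\begin{proof}
We use induction on the length $i$.
For $i=0$ we only have to lift the path $Y_0=I\subset C$.
Let $i\ge1$.
All values are already determined where some $t_j=0$ and over $Y_i'$.
So is $\mu_{pq}$ for $(p,q)\ne(0,i)$, since it depends on a shorter string.

We define $\sigma_p$ on $\square_p\times Y_i$ in the order $p=i,i-1,\ldots,0$.
For $p\ge1$, it is prescribed over $Y_i'$, on the faces $t_j=0$, and by (\ref{eq_frame}) on the faces $t_q=\infty$ with $q>p$.
These values agree on overlaps, by the induction hypothesis and because
\[
\mu_{pq}\nu_{pq}\sigma_q=\mu_{pq}\nu_{pq}\mu_{qr}\nu_{qr}\sigma_r=\mu_{pr}\nu_{pr}\sigma_r
\qquad(p<q<r).
\]
The union $\Lambda$ of these faces is contractible, as decreasing $t_0$ deforms it onto the face $t_0=0$.
So $\sigma_p$ extends by Lemma \ref{lem_fill} with $\Phi=\emptyset$.

For $p=0$, let $\Phi$ be the face $t_i=\infty$ of $\square_0$, and let $\Lambda$ be the union of all the other faces.
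Take $(Z,Z')=(Y_i,Y_i')$.
As before, $\sigma_0$ is prescribed on $\bar\Lambda$.
The unknown $\mu_{0i}$ is a function on $\bar\Phi$, and it is prescribed exactly on $\bar\Lambda\cap\bar\Phi$: where $t_q=\infty$ with $0<q<i$, it must be $\mu_{0q}\mu_{qi}$.
The same computation shows that these values satisfy $\sigma_0=\mu_{0i}\nu_{0i}\sigma_i$.
Lemma \ref{lem_fill}, with $w_z$ the orbit map of $\nu_{0i}(z)\sigma_i(z)$, extends $\sigma_0$ and $\mu_{0i}$ together.
\end{proof}

An \textit{atlas} $(\rho,\sigma)$ of a good fiberwise $A_\ell$-space $E$ over $C$ consists of a cocycle $\rho$ in $Q$ and a local family $\sigma_p(z)\in\A'_\ell(E_{[z]},H)_{\eq}$ with $\sigma_p=\rho_{pq}\circ\sigma_q$.
We write $\lambda z$ for the string obtained by applying $\lambda$ to all the $t_j$.
This operation commutes with reductions and preserves marks and the elements $g_{pq}$.

\begin{prp}
\label{prp_atlas}
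\leavevmode
\begin{enumerate}
\item If $E$ is a good fiberwise $A_\ell$-space over $C$, then every atlas over $C_0$ extends over $C$.
\item For every cocycle $\rho$ in $Q$, there is a good fiberwise $A_\ell$-space $E$ over $C$, whose projection is a fiber bundle, with an atlas whose cocycle is $\rho_{pq}(\lambda z)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Apply Lemma \ref{lem_cocycle} to $V=\mathscr{A}'_\ell(E,C\times H)_{\eq}$, with $P=Q$ and $P'$ trivial.
Its hypotheses hold by Lemmas \ref{lem_fibration} and \ref{lem_composition}.

(2) Take $\Gamma$ and $X$ from Lemma \ref{lem_transfer} with $n=\ell$.
Apply Lemma \ref{lem_cocycle} to $V=C\times T(X)$, with $P=\Gamma$, $P'=Q$ and $\nu=\rho$.
We obtain a cocycle $\gamma$ in $\Gamma$ and a local family $(m^p,\xi^p)$ with
\begin{equation}
\label{eq_glue}
(m^p,\xi^p)=\gamma_{pq}\cdot(m^q,\rho_{pq}\circ\xi^q).
\end{equation}
For a string $z$, let $p_0<\cdots<p_r$ be the indices with $t_p\ge1$, and put
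\begin{equation}
\label{eq_c}
c(z)=\bigl[t_{p_0}-1,\,\gamma_{p_0p_1}(\lambda z),\,t_{p_1}-1,\,\ldots,\,\gamma_{p_{r-1}p_r}(\lambda z),\,t_{p_r}-1\bigr]\in B\Gamma.
\end{equation}
By the cocycle condition, an index with $t_p=1$ may be omitted.
A reduction of $z$ leaves the string on the right unchanged or reduces it.
So $c\colon C\to B\Gamma$ is well defined and continuous.

Let $E=c^\ast(E\Gamma\times_\Gamma X)$.
It is good, because $E\Gamma\times_\Gamma X\to B\Gamma$ is a bundle of CW complexes whose section is a subcomplex.
By (\ref{eq_chart}), it has charts $\kappa_p\colon E_{[z]}\to X$ with $\kappa_p=\gamma_{pq}(\lambda z)\kappa_q$.
Pull back $(m^p,\xi^p)(\lambda z)$ along $\kappa_p$.
By (\ref{eq_glue}), the resulting $A_\ell$-form on $E_{[z]}$ does not depend on $p$, and the resulting $A_\ell$-maps $\sigma_p$ form the required atlas.
\end{proof}

An \textit{intertwiner} for a cocycle $\rho$ in $Q$ is a local family $a_p(z)\in M$ that depends only on $s$ and the entries to the left of $t_p$, and satisfies
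\begin{equation}
\label{eq_intertwiner}
a_p\circ\rho_{pq}=\conj(g_{pq})\circ a_q\qquad(p\le q).
\end{equation}
If $(\rho,\sigma)$ is an atlas of $E$, then $a_p\circ\sigma_p=\conj(g_{pq})\circ a_q\circ\sigma_q$.
Hence $\kappa_p^{-1}\circ a_p\circ\sigma_p$ does not depend on $p$, where $\kappa_p$ now denotes the charts of $\Ad G$.
This defines a fiberwise $A_\ell$-map
\[
a\sigma\colon E\to\Ad G.
\]

\begin{prp}
\label{prp_local}
Let $(\rho,\sigma)$ be an atlas of a good $E$, and let $\psi\colon E\to\Ad G$ be a fiberwise $A_\ell$-map over $C$.
Suppose that $\rho_{pq}=\conj(h_{pq})$ and $\kappa_p\circ\psi=f\circ\sigma_p$ over $C_0$.
Then $\rho$ has an intertwiner $a$ that equals $f$ over $C_0$ and on strings of length $0$.
\end{prp}

\begin{proof}
By induction on the length $i$, we construct $a$ together with a homotopy $\psi\simeq a\sigma$ relative to $C_0$, through sections of the Serre fibration $\mathscr{A}'_\ell(E,\Ad G)$.
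For $i=0$ put $a_0=f$.
The two sections over $Y_0=I$ agree at $s=0$, so they are homotopic relative to that point.

Let $i\ge1$.
The $a_p$ with $p<i$ are known.
The unknown $a_i$ is prescribed exactly on $\partial\square_i\times Y_i\cup\square_i\times Y_i'$.
On a face $t_p=\infty$ it must be $\conj(g_{pi})^{-1}\circ a_p\circ\rho_{pi}$, and on the rest of this set it is given by reduction or equals $f$.
These values agree on overlaps, by the induction hypothesis and the cocycle condition.
Put
\[
K=\Delta^i\times I,\qquad
\Phi=\square_i\times1,\qquad
\Lambda=\Delta^i\times0\;\cup\;\partial\Delta^i\times I\;\cup\;\bigcup_{p<i}\square_p\times1.
\]
Then $\Lambda$ is the sphere $\partial K$ minus the interior of the cube $\Phi$, so it is contractible.
With $(Z,Z')=(Y_i,Y_i')$, the homotopy is prescribed on $\bar\Lambda$ and $a_i$ is prescribed on $\bar\Lambda\cap\bar\Phi$.
The maps $w_z(\alpha)=\kappa_i^{-1}\circ\alpha\circ\sigma_i(z)$, $\alpha\in M$, are weak equivalences by Lemma \ref{lem_composition}.
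Lemma \ref{lem_fill} completes the step.
\end{proof}

\section{$N_k(\ell)$-map}
\label{section_normal}

We spell out \cite[Definition 6.1]{Tsu23}.
An $A_k$-map $\rho\colon G\to Q$ gives an $A_k$-map $\theta\colon G\to\Map(M,M)_{\eq}$ by
\[
\theta(g_1,t_1,\ldots,t_{i-1},g_i)(\alpha)=\conj(g_1\cdots g_i)\circ\alpha\circ\rho(g_i^{-1},t_{i-1},\ldots,t_1,g_1^{-1}).
\]
An \textit{$A_k$-equivariant map} $(G,\ast)\to(\Map(M,M)_{\eq},M)$ over $\theta$ is a family of continuous functions $\eta(g_1,t_1,\ldots,g_i,t_i)\in M$, $0\le i\le k$.
It is required to be invariant under reductions and under deleting an initial pair $e,t_1$, and to satisfy
\begin{equation}
\label{eq_equivariant}
\eta(g_1,t_1,\ldots,g_i,t_i)=\theta(g_1,t_1,\ldots,g_j)\bigl(\eta(g_{j+1},t_{j+1},\ldots,g_i,t_i)\bigr)
\quad\text{if $t_j\ge L$},
\end{equation}
where $L$ is the size of $\rho$.
Its value for $i=0$ is its \textit{underlying point}.

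\begin{dfn}
\label{dfn_normal}
The homomorphism $f$ is an \textit{$N_k(\ell)$-map} if there is an $A_k$-map $\rho\colon G\to Q$ together with:
\begin{enumerate}
\item a homotopy $\rho^s$ of $A_k$-maps $H\to Q$ from $\conj$ to $\rho\circ f$;
\item an $A_k$-equivariant map $\eta$ over $\theta$ with underlying point $f$;
\item a homotopy $\eta^s$ of $A_k$-equivariant maps on $(H,\ast)$ from the constant family $f$ to $\eta\circ f$, where $\eta^s$ lies over the $A_k$-map formed, like $\theta$, from $\conj\circ f$ and $\rho^s$.
\end{enumerate}
\end{dfn}

One may or may not ask that the underlying point of $\eta^s$ stay at $f$.
The proof below produces such a homotopy and never assumes one, so the two readings agree.
Substitution of $\lambda$ shows that the sizes of $\rho$ and $\rho^s$ are irrelevant, and we take them to be $\infty$.

\begin{thm}[Tsutaya]
\label{thm_main}
Let $f\colon H\to G$ be a homomorphism between topological groups that are CW complexes, and let $1\le k,\ell\le\infty$.
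Then $f$ is an $N_k(\ell)$-map if and only if there are a fiberwise $A_\ell$-space $E$ over $B_kG$, whose projection is a Serre fibration, and fiberwise $A_\ell$-maps
\[
\phi\colon(B_kf)^\ast E\to E_kH\times_{\conj}H,
\qquad
\psi\colon E\to E_kG\times_{\conj}G
\]
over $B_kH$ and $B_kG$, respectively, such that:
\begin{enumerate}
\item $\phi$ is a weak equivalence on each fiber;
\item on the fiber over the basepoint, $f\circ\phi$ and $\psi$ are homotopic as $A_\ell$-maps;
\item $f\circ\phi$ and $(B_kf)^\ast\psi$ are homotopic as fiberwise $A_\ell$-maps to $E_kH\times_{\conj\circ f}G$.
\end{enumerate}
In this case $E$ can be chosen to be good, with a fiber bundle as its projection.
\end{thm}

Condition (2) is the restriction of (3) to one fiber.
By the last sentence, the theorem holds equally with Hurewicz fibrations or good spaces in place of Serre fibrations.

\begin{ex}
For a crossed module, put $\rho_{pq}=\rho(g_{pq})$ and $a_p=f$.
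Its first axiom says that $\rho_{pq}=\conj(h_{pq})$ over $C_0$, and its second axiom is (\ref{eq_intertwiner}).
The charts (\ref{eq_chart}) of $E=E_kG\times_\rho H$ have the transition functions $\rho_{pq}$, and the local maps $a_p$ glue to the map $E\to\Ad G$ induced by $f$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first rewrite Definition \ref{dfn_normal}.
By (\ref{eq_cocycle}), the pair $(\rho,\rho^s)$ is a cocycle in $Q$.
Make the invertible change of variables
\[
a_p(z)=\eta(g_p^{-1},t_{p-1},\ldots,g_1^{-1},t_0),
\]
using $\eta^s$ when $s<1$.
The invariance conditions on $\eta$ become the invariance of $a$ under reductions.
For marks $p<q$, equation (\ref{eq_equivariant}) becomes $a_q=\conj(g_{pq}^{-1})\circ a_p\circ\rho_{pq}$, which is (\ref{eq_intertwiner}).
So the data of an $N_k(\ell)$-map are exactly a cocycle $\rho$ in $Q$ and an intertwiner $a$ such that
\begin{equation}
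\label{eq_boundary}
\rho_{pq}=\conj(h_{pq})\ \text{and}\ a_p=f\ \text{over $C_0$},
\qquad
a_0=f\ \text{at the basepoint of $B_kG$}.
\end{equation}
Also, by (\ref{eq_chart}), an atlas over $C_0$ with cocycle $\conj(h_{pq})$ is exactly a fiberwise $A_\ell$-map to $\Ad H$ that is a weak equivalence on each fiber.

\smallskip
\textit{From $(\rho,a)$ to the factorization.}
Replace $\rho(z)$ and $a(z)$ by $\rho(\lambda z)$ and $a(\lambda z)$, which preserves (\ref{eq_intertwiner}) and (\ref{eq_boundary}).
By Proposition \ref{prp_atlas} (2), there is now a good bundle $E$ over $C$ with an atlas $(\rho,\sigma)$.
Put $\psi=a\sigma$.
Over $C_0$ the atlas is a map $\phi_0\colon E|_{C_0}\to\Ad H$, and $f\circ\phi_0=\psi|_{C_0}$.

Pull everything back to $I\times B_kH$.
By Lemma \ref{lem_fibration}, $\phi_0$ extends to a fiberwise $A_\ell$-map $\phi$ into $I\times\Ad H$ that is a weak equivalence on each fiber.
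By the same lemma, $f\circ\phi$ and $\psi$ are sections of a Serre fibration over $I\times B_kH$.
They agree at $s=0$, so they are vertically homotopic.
Restricting to $s=1$ gives (1) and (3) for $E|_{B_kG}$, and hence (2).

\smallskip
\textit{From the factorization to $(\rho,a)$.}
We may assume that all sizes are $1$.
Pull $E$ back to $C$.
The homotopy in (3) extends $\psi$ over $C$ so that $\psi|_{C_0}=f\circ\phi$.
Suppose that $E$ is good.
Regard $\phi$ as an atlas over $C_0$, and extend it to an atlas $(\rho,\sigma)$ over $C$ by Proposition \ref{prp_atlas} (1).
Proposition \ref{prp_local} gives an intertwiner satisfying (\ref{eq_boundary}).
Thus $f$ is an $N_k(\ell)$-map.

\smallskip
This proves the theorem for good spaces.
If $E\to C$ is only a Serre fibration, we first replace it by a good one, using the singular complex functor $S$.
The realization of a Kan fibration is a Hurewicz fibration \cite[Section 4.5]{FP90}, so $|SE|\to|SC|$ is good.
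With the standard triangulations of their cubes, the $\K_i$ are realizations of simplicial sets, and the maps $\partial_j^\infty$ and $s_j$ are simplicial.
Since $S$ and realization preserve finite limits, $|SE|$ is a fiberwise $A_\ell$-space.
The counit $\epsilon\colon|SE|\to E$ preserves the $A_\ell$-forms strictly and is a weak equivalence on fibers.

Choose a homotopy inverse $j$ of $\epsilon\colon(|SC|,|SC_0|)\to(C,C_0)$.
Then $\phi$ and $\psi$ induce maps from the good space $j^\ast|SE|$ to $(\epsilon j)^\ast\Ad H$ over $C_0$ and to $(\epsilon j)^\ast\Ad G$ over $C$.
Lift a homotopy of pairs $\epsilon j\simeq\id$ first to the principal $H$-bundle over $C_0$, and then compatibly to the principal $G$-bundle over $C$.
This identifies the two targets with $\Ad H$ and $\Ad G$, and it preserves the equation $\psi|_{C_0}=f\circ\phi$.
The previous argument now applies.
\end{proof}

\begin{rem}
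We have made explicit two conventions that are used in the proof in \cite{Tsu23} but do not appear in its statements.
The theorem is false without either of them.

First, $E$ has to be a fibration.
For a non-normal subgroup $H$ of a finite group $G$, the union of $\Ad H$ and the unit section of $\Ad G$ satisfies conditions (1)--(3) of the theorem.
But Definition \ref{dfn_normal} (2) would force $H$ to be normal.

Second, $\rho$ has to take values in $Q$ rather than in all of $\A_\ell(H,H)$.
This is automatic if $G$ is connected, and also if $k\ge2$, since then $\rho(g)\circ\rho(g^{-1})\simeq\id$ for all $g$.
For $(k,\ell)=(1,2)$, consider
\[
f\colon\mathbb{Z}\to\mathbb{Z}/5\subset G=\mathbb{Z}/5\rtimes(\mathbb{Z}/5)^\times,
\]
and let $\rho(x,u)$ be multiplication by the element of $\{1,3,7,9\}$ congruent to $u$ modulo $5$.
The three conditions of Definition \ref{dfn_normal} hold strictly, and each $\theta(g)$ is invertible because these integers are prime to $|G|=20$.
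But no automorphism of $\mathbb{Z}$ induces multiplication by $2$ on $\mathbb{Z}/5$, so by Theorem \ref{thm_main} there is no factorization.
\end{rem}

\end{document}
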